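\documentclass[leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,indentfirst,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\End}{\mathrm{End}}

\begin{document}

\title{Strong inner inverses without Jordan bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 16E50, 16S50, 20M18. Secondary: 15A09, 16S36.}
\keywords{strong inner inverse; vector space endomorphism;
free inverse monoid.}

\begin{abstract}
Let $x$ be an endomorphism of a vector space over a division ring,
and suppose the space is a direct sum of invariant subspaces, each
either finite-dimensional, or acted on injectively or surjectively
by $x$.
G.\,M.\,Bergman proved that $x$ then has a \emph{strong inner inverse}
$y$ (definition recalled), and that if nilpotent Jordan blocks of all
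sizes occur among the summands, $y$ can be chosen so that $x$, $y$ and
the scalars generate the monoid ring of the free inverse monoid on one
generator.

We give a short self-contained proof of both statements.
Fitting's Lemma and the construction of a Jordan basis are replaced by
an inductive step in which a single complement is chosen, and one
calculation verifies all the required relations for all three kinds
of summand.
\end{abstract}
\maketitle

\section{Background}\label{S.bkgd}

An \emph{inner inverse} to an element $x$ of a monoid is an element $y$
with $xyx=x$.
Every endomorphism of a vector space has one, but this one equation
says little about longer words in $x$ and $y$; for instance, $y^2$ need
not be an inner inverse to $x^2$.
Following Bergman \cite[Definition~3]{GB}, we call $y$ a
\emph{strong inner inverse} to $x$ if
\begin{equation}\label{d.rels}
x^i y^j x^k\ =\ y^{j-i}x^j y^{j-k}
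\qquad\text{whenever } 0\leq i\leq j \text{ and } 0\leq k\leq j.
\end{equation}
Among these relations are $x^ny^nx^n=x^n$ and $y^nx^ny^n=y^n$ for
all $n$.
Together, they say that $x$ and $y$ generate an inverse monoid, in
which each is the inverse of the other.

Nielsen and \v{S}ter \cite[Theorem~4.8]{NS} showed that if all powers
of a ring element $x$ have inner inverses, then any finitely many of
the relations~\eqref{d.rels} can be satisfied.
Bergman \cite[Theorem~5]{GB} showed that for many vector space
endomorphisms they can all be satisfied at once, and gave a condition
under which one can arrange that $x$ and $y$ satisfy no further ring
relations.
His theorem, restated as Theorem~\ref{T.main} below, is the subject of
this note.

The proof in \cite{GB} splits a finite-dimensional space by Fitting's
Lemma, constructs a Jordan basis of the nilpotent part, and checks two
subfamilies of~\eqref{d.rels} on each Jordan block.
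A preliminary lemma shows that those subfamilies imply the other
relations, and obtains a normal form for words in $x$ and $y$ by
analyzing words of minimal length.

We shall see that much less is needed.
It is enough to cut the space into layers, each mapped by $x$
\emph{onto} the next.
Since $x$ is allowed a kernel on every layer, we never have to sort
vectors into chains of different lengths, or prove such chains
independent; and the part that Fitting's Lemma would split off is
simply the starting point of our induction.
The relations~\eqref{d.rels} can then be checked directly, so no other
presentation is required.
The normal form follows in a few lines from the symmetry
of~\eqref{d.rels}, and its words are linearly independent because
those with a given middle exponent act on one Jordan block as matrix
units.

Several ingredients have precedents.
Induction by restriction to the image is the device of Filippov's proof
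of the Jordan form \cite{AF}.
For nilpotent $x$, our layers are a coarse version of the Jordan
decomposition, and related decompositions are familiar from regular
rings and the Weyr form; cf.\ \cite[Chapter~7]{KG}, \cite{BOR} and
\cite[Chapter~4]{OCV}.
The normal form is the one in \cite[Lemma~1]{GB} and \cite[\S4]{AG}.
Both of those papers also obtain a faithful action from Jordan blocks
of all sizes; in the latter, Ara and Goodearl identify the socle of the
resulting algebra, over a field, with a direct sum of matrix algebras.

The proof occupies \S\S\ref{S.monoid}--\ref{S.main}, and calls on no
outside results.
In \S\ref{S.inv} we recover the description of~\eqref{d.rels} in terms
of inverse monoids, and in \S\ref{S.rings} we note that the same
construction works in rings where no bases are available.

\section{The monoid $\F$}\label{S.monoid}

Throughout, $D$ is a division ring, vector spaces are right vector
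spaces over $D$, and maps act on the left.

Let us begin with the example to keep in mind.
As in \cite{GB}, a nonzero $x$-invariant space is called
\emph{$x$-basic} if it has a basis $b_0,\dots,b_j$ with
$xb_h=b_{h+1}$ for $h<j$ and $xb_j=0$.
On such a space, let $y$ be the \emph{backward shift}:
$yb_h=b_{h-1}$ for $h>0$, and $yb_0=0$.
Then $y^{j+1}=0$, while $y^j$ takes $b_j$ to $b_0$ and kills the
other basis vectors.
Hence, for $0\leq i,k\leq j$,
\begin{equation}\label{d.units}
x^iy^jx^k \text{ takes $b_{j-k}$ to $b_i$, and kills the other
basis vectors.}
\end{equation}

Now let $\F$ be the monoid with generators $x$, $y$ and defining
relations~\eqref{d.rels}.
Interchanging $x$ and $y$ turns the relation indexed by $(i,j,k)$ into
the one indexed by $(j-i,\,j,\,j-k)$, with its sides exchanged.
So the presentation is symmetric in $x$ and $y$.
In particular, if $x$ is a strong inner inverse to $y$, then $y$ is a
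strong inner inverse to $x$.

\begin{lemma}\label{L.words}
Every element of $\F$ can be written $x^iy^jx^k$ with
$0\leq i,k\leq j$.
\end{lemma}

\begin{proof}
Let $S$ be the set of such elements, that is, of left-hand sides
of~\eqref{d.rels}.
It is also the set of right-hand sides, so it is unchanged when $x$ and
$y$ are interchanged.
Since $1\in S$, it therefore suffices to show $xS\subseteq S$.
If $i<j$, then clearly $x\cdot x^iy^jx^k\in S$.
If $i=j$, then by~\eqref{d.rels} this product equals
$x\cdot x^jy^{j-k}=y^0x^{j+1}y^{j-k}$, which is one of the right-hand
sides.
\end{proof}

\section{Layerings give strong inner inverses \dots}\label{S.layers}

In this section and the next, the index $n$ runs over
$0,1,2,\dots,\infty$, and we understand $\infty\pm m=\infty$ for
integers $m$.

\begin{definition}\label{D.layer}
A \emph{layering} for $x\in\End(V)$ is a decomposition into
\textup{(}possibly zero\textup{)} subspaces
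\[
V\ =\ V_0\oplus V_1\oplus V_2\oplus\dots\oplus V_\infty,
\qquad\text{with } xV_n=V_{n+1} \text{ for all } n.
\]
\end{definition}

For example, a surjective $x$ has the layering $V=V_\infty$, and an
$x$-basic space has the layering whose nonzero terms are the lines
$V_h=b_hD$.

Given a layering, we can choose a linear right inverse to each of the
surjections $x:V_n\to V_{n+1}$, and so obtain a $y\in\End(V)$ such that
\begin{equation}\label{d.y}
yV_0=0,\quad\text{and for all $n$,}\quad
yV_{n+1}\subseteq V_n \ \text{ and }\ xy=1 \text{ on } V_{n+1}.
\end{equation}

\begin{lemma}\label{L.strong}
Every $y$ as in~\eqref{d.y} is a strong inner inverse to $x$.
\end{lemma}

\begin{proof}
Iterating~\eqref{d.y}, we see that
\begin{equation}\label{d.powers}
y^m=0 \text{ on } V_n \text{ if } n<m,\qquad
x^my^m=1 \text{ on } V_n \text{ if } n\geq m.
\end{equation}
Let us apply the two sides of~\eqref{d.rels} to a vector $v\in V_n$.
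If $n<j-k$, then $y^j$ kills $x^kv\in V_{n+k}$ and $y^{j-k}$ kills $v$,
so both sides give $0$.
If $n\geq j-k$, then $y^{j-i}x^kv$ lies in the layer of index
$n+k-j+i\geq i$, so two applications of~\eqref{d.powers} give
\[
x^iy^jx^kv\ =\ (x^iy^i)\,y^{j-i}x^kv\ =\ y^{j-i}x^kv
\ =\ y^{j-i}x^k\,(x^{j-k}y^{j-k})\,v\ =\ y^{j-i}x^jy^{j-k}v.
\qedhere
\]
\end{proof}

\section{\dots\ and are easy to find}\label{S.main}

Here is the step that takes the place of both Fitting's Lemma and the
Jordan form.

\begin{lemma}\label{L.lift}
Let $x\in\End(V)$.
If the restriction of $x$ to $xV$ has a layering, then so does $x$.
Consequently, every endomorphism of a finite-dimensional space has a
layering.
\end{lemma}

\begin{proof}
Number the layers of $xV$ starting from $1$, so that
$xV=V_1\oplus V_2\oplus\dots\oplus V_\infty$.
Applying $x$, we see that the layers after $V_1$ add up to $x^2V$; so
\begin{equation}\label{d.top}
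xV\ =\ V_1\oplus x^2V.
\end{equation}
Let $P=\{v\in V\mid xv\in V_1\}$.
For each $v\in V$, \eqref{d.top} gives a $w\in V$ with
$xv-x^2w\in V_1$, that is, with $v-xw\in P$.
Thus $V=P+xV$, so $P$ contains a complement $V_0$ to $xV$ in $V$.
Now $xV_0\subseteq V_1$ and $xV_0+x^2V=xV$, which by~\eqref{d.top}
forces $xV_0=V_1$.
Hence $V=V_0\oplus V_1\oplus\dots\oplus V_\infty$ is a layering.

The last assertion follows by induction on $\dim V$: either $x$ is
surjective, and we take $V=V_\infty$, or $\dim xV<\dim V$.
\end{proof}

We are ready for Bergman's result.

\begin{theorem}[{\cite[Theorem~5]{GB}}]\label{T.main}
Let $x$ be an endomorphism of a right vector space $V$ over a division
ring $D$.
Suppose $V=\bigoplus_\alpha U_\alpha$, where each $U_\alpha$ is
$x$-invariant, and for each $\alpha$, either $U_\alpha$ is
finite-dimensional, or $x:U_\alpha\to U_\alpha$ is one-to-one, or
$x:U_\alpha\to U_\alpha$ is onto.
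Then $x$ has a strong inner inverse $y\in\End(V)$ with
$yU_\alpha\subseteq U_\alpha$ for all $\alpha$.

If the $U_\alpha$ include $x$-basic subspaces of every positive finite
dimension, then $y$ can be chosen so that, in addition, the ring of
additive endomorphisms of $V$ generated by $x$, $y$ and the scalars is
the monoid ring $D\,\F$; that is, so that $D\,\F$ acts faithfully
on $V$.
In particular, when $D$ is a field, the $D$-algebra generated by $x$
and $y$ is then isomorphic to the monoid algebra of $\F$.
\end{theorem}

(An element $\sum_{w\in\F}w\,d_w$ of $D\,\F$ acts by
$v\mapsto\sum_w w(v)\,d_w$.
We keep the notation $D\,\F$ of \cite{GB}, although, scalars being on
the right, the coefficients compose as in $D^{\mathrm{op}}$.)

\begin{proof}
We define $y$ on each $U_\alpha$ separately.
If $U_\alpha$ is finite-dimensional, or $x$ is onto there, then we have
a layering of $U_\alpha$, and Lemma~\ref{L.strong} applies.
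If $x$ is one-to-one on $U_\alpha$, take $y\in\End(U_\alpha)$ with
$yx=1$.
Then $y$ is onto, and Lemma~\ref{L.strong}, applied to $y$ with
$U_\alpha$ as its layer of index $\infty$, shows that $x$ is a strong
inner inverse to $y$.
By symmetry, $y$ is one to $x$.
This proves the first assertion.

For the second, use on each $x$-basic summand the layering by the lines
$b_hD$, so that $y$ is the backward shift there.
Since $x$ and $y$ are $D$-linear and satisfy~\eqref{d.rels}, the ring
$D\,\F$ acts on $V$.
By Lemma~\ref{L.words}, any nonzero $a\in D\,\F$ can be written as a
finite sum
\[
a\ =\ \sum_{0\leq i,k\leq j}x^iy^jx^k\,d_{ijk}\qquad(d_{ijk}\in D).
\]
Fix a nonzero coefficient $d_{ijk}$ with $j$ least, and an $x$-basic
summand with basis $b_0,\dots,b_j$.
Terms of $a$ with larger middle exponent vanish on this summand, since
$y^{j+1}$ does.
So by~\eqref{d.units},
$a(b_{j-k})=\sum_{h=0}^j b_h\,d_{hjk}\neq 0$.
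\end{proof}

\section{$\F$ and inverse monoids}\label{S.inv}

Several equivalent definitions of a strong inner inverse are given in
\cite[Definition~3]{GB}.
All but one of them ask for~\eqref{d.rels} or a subset of it.
The remaining one is stated in terms of inverse monoids.
Although we did not need it above, let us check that it agrees with
ours, so that no form of Theorem~\ref{T.main} is left depending on the
lemmas of~\cite{GB}.

An \emph{inverse monoid} is a monoid in which, for each $a$, exactly
one element $a^*$ satisfies $aa^*a=a$ and $a^*aa^*=a^*$.
We use two standard facts.
First, inverse monoids are, up to isomorphism, the monoids of partial
one-to-one maps of a set that are closed under inversion of maps, with
$^*$ given by inversion \cite[Theorem~1.5.1]{MVL}.
Second, a homomorphic image of an inverse monoid is an inverse monoid
\cite[Theorem~7.36]{CP}.

\begin{proposition}[cf.\ {\cite[Lemma~2]{GB}}]\label{P.inv}
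Elements $x$ and $y$ of a monoid satisfy~\eqref{d.rels} if and only if
they generate an inverse monoid in which $y=x^*$.
\end{proposition}

\begin{proof}
If $x$ and $y$ are mutually inverse partial maps, then each side
of~\eqref{d.rels} is defined at a point $s$ exactly when $x^k(s)$ and
$y^{j-k}(s)$ are both defined, and then has the value $x^{i-j+k}(s)$,
where negative powers of $x$ mean powers of $y$.
This gives ``if''.

For ``only if'', it suffices to show that $\F$ is an inverse monoid,
since~\eqref{d.rels} includes $xyx=x$ and $yxy=y$.
By the proof of Theorem~\ref{T.main}, $\F$ acts faithfully on a direct
sum of $x$-basic spaces, one of each dimension, with $y$ the backward
shift.
Reading ``sent to $0$'' as ``undefined'', we can regard $x$ and $y$ as
mutually inverse partial maps of the basis.
This identifies $\F$ with the monoid these partial maps generate, which
is closed under inversion.
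\end{proof}

(For this model of $\F$, see \cite{GP} and \cite[\S4]{GB}.)

\section{Digression: Elements of other rings}\label{S.rings}

In constructing $y$ from Lemmas~\ref{L.strong} and~\ref{L.lift}, we
used the fact that $V$ is a vector space only to split the surjections
$V_n\to V_{n+1}$ and $P\to V/xV$.
Projectivity will serve as well.

\begin{proposition}\label{P.rings}
Let $x$ be an element of a ring $R$ such that every power of $x$ has an
inner inverse, and $x^NR=x^{N+1}R$ for some $N\geq 0$.
Then $x$ has a strong inner inverse in $R$.
\end{proposition}

\begin{proof}
Identify $R$ with the endomorphism ring of the right module $R$.
Each $x^mR$ is generated by an idempotent, so is a direct summand of
$R$.
Hence $x^{m+1}R$ is a direct summand of the projective module $x^mR$,
and $x^mR/x^{m+1}R$ is projective.
Starting from $x^NR$, on which $x$ is surjective, we can therefore
apply the argument of Lemma~\ref{L.lift} successively to
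$x^{N-1}R,\dots,xR,R$, and get a layering of $R$ by submodules.
The layers are direct summands of $R$, hence projective, so there is a
$y$ as in~\eqref{d.y}.
The proof of Lemma~\ref{L.strong} now applies unchanged.
\end{proof}

For nilpotent $x$, this can also be deduced from
\cite[Theorem~4.8]{NS}.

\end{document}
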